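\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\ct{\mathcal T}
\newcommand\var{\varepsilon}
\newcommand\supp{\operatorname{supp}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defini}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Mal'cev's chain is short or uncountable]{Mal'cev's chain is either short or uncountable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
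The topology of the free topological group on a space $X$ is reached from a quotient topology by a transfinite chain of corrections. Mal'cev asked in 1957 which ordinals $\lambda(X)$ occur as the length of this chain. We prove that for paracompact spaces there is a gap: either $\lambda(X)\le\omega+1$ or $\lambda(X)\ge\omega_1$. For $\sigma$-compact metrizable spaces we solve the problem completely: the length is $0$ if $X$ is locally compact, and $\omega_1$ otherwise. In particular, $\lambda(\Q)=\omega_1$.

We also show that $\omega$ is a value, and so is $\kappa^+$ for every strong limit cardinal $\kappa$ of countable cofinality.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{free topological group} on a Tychonoff space $X$ is the free group $F(X)$ with the finest group topology $\ct$ making the inclusion of $X$ continuous. A natural first guess at $\ct$ is the quotient topology $\ct_0$ with respect to the evaluation of words. But $\ct_0$ need not be a group topology. Mal'cev \cite{Mal} repaired this by a transfinite construction, which we take in the form given by Pestov \cite[Section 2]{Pe}. The topology $\ct_{\alpha+1}$ is the quotient of $\ct_\alpha\times\ct_\alpha$ under $(g,h)\mapsto g^{-1}h$, and at limit ordinals one takes intersections. The least $\alpha$ with $\ct_\alpha=\ct$ is denoted by $\lambda(X)$. \emph{Mal'cev's problem}, as recorded in loc.\ cit., is to find the values that $\lambda(X)$ can assume.

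Recall that $X$ is a \emph{P-space} if all of its $G_\delta$-sets are open.

\begin{defini}
A space is \emph{tame} if it is Lindel\"of and, for every continuous pseudometric, each point has a totally bounded neighbourhood.
\end{defini}

The main result, proved in Section 5, shows that paracompact spaces omit almost all countable ordinals.

\begin{theorem}\label{T:1}
Let $X$ be paracompact. If $X$ is a P-space or tame, then $\lambda(X)\le\omega+1$. Otherwise $\lambda(X)\ge\omega_1$.
\end{theorem}

For metrizable spaces the gap is wider, and in the $\sigma$-compact case we obtain all values (Sections 5 and 6).

\begin{theorem}\label{T:2}
A metrizable space has $\lambda(X)=0$ if it is discrete, or locally compact and separable. Every other metrizable space has $\lambda(X)\ge\omega_1$, with equality whenever $X$ is $\sigma$-compact.
\end{theorem}

Thus already for the rationals the construction needs exactly $\omega_1$ steps. In Sections 6 and 7 we compute further values. They show that $\lambda$ has no upper bound, and that $\omega+1$ in Theorem \ref{T:1} cannot be lowered below $\omega$.

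\begin{theorem}\label{T:3}
Paracompact spaces realize the value $\omega$, and the value $\kappa^+$ for every strong limit cardinal $\kappa$ of countable cofinality.
\end{theorem}

These results do not give the full list of values on all Tychonoff spaces. What is left is stated in Problem \ref{O}.

The failure of $\ct_0$ to be a group topology resembles the counter-example of Ad\'amek \cite[Section 7]{Ad}, which shows that the metric monad of two $\var$-close binary operations is not strongly finitary. He compares two terms that differ by a change of variables in the left argument and a change of operation in the right one. A binary operation makes both moves at once, at the maximum of their costs. The metric that is merely generated by the moves must make them one after the other, and pays the sum.

The topology $\ct_0$ is the counterpart of the Kan extension studied there, since it is generated by the free groups on finite sets. It has the same defect. A $\ct_0$-open set admits any prescribed number of sufficiently small moves, but the size of all further moves may depend on those already made. Each step of Mal'cev's chain lets one more binary operation make two batches of moves at once. For the lower bounds we use arbitrarily many moves, no two of which can be made in succession. For the upper bound we show that in a tame space, from stage $\omega$ on, two parallel batches always suffice.

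\vskip 2mm
\noindent\textbf{Related Work.}
By Graev \cite{Gr} and Mack, Morris and Ordman \cite{MMO}, $\ct_0=\ct$ holds for $k_\omega$-spaces. It fails for $\Q$ by Fay, Ordman and Thomas \cite{FOT}. This is the state of the problem reported in \cite{Pe}. (There the value for $k_\omega$-spaces is given as $1$; with the indexing above it is $0$.) Pestov and Yamada \cite{PY} proved that, for metrizable $X$, the group $F(X)$ is the inductive limit of its sets of words of bounded length iff $X$ is discrete, or locally compact and separable. So the dividing line in Theorem \ref{T:2} is theirs, and their result yields $\lambda(X)>0$ on the other side of it. The inductive limit property was also studied for P-spaces by Tkachenko (see \cite{AT}) and for countable spaces by Sipacheva (see \cite{Si}). Brazas \cite{Br} uses the same chain for quasitopological groups. We know of no published computation of a non-zero value of $\lambda(X)$.

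Several tools are borrowed. The small families of Section 3 are a variant of the Schreier families of Alspach and Argyros \cite{AA}. Lemma \ref{L:sel} is the device familiar from the square of the sequential fan with $\omega_1$ spines \cite{GT}. The neighbourhoods in the Appendix are the symmetric products of Roelcke and Dierolf \cite{RD} and the bamboo-shoot neighbourhoods of Tatsuuma, Shimomura and Hirai \cite{TSH}. Section 6 combines bases indexed by countable products, as in Leiderman, Pestov and Tomita \cite{LPT}, with the proof of the Kunen--Martin theorem \cite[Section 31]{Ke}.

\section{Mal'cev's Chain}

We fix notation and collect the elementary properties of the chain. All spaces are nonempty and Tychonoff. For the facts about paracompactness that we use, see \cite[Chapter 5]{En}.

\begin{nota}
(1) We write $G=F(X)$. The unit is $e$, and $|w|$ is the reduced length of $w\in G$. Put $\tilde X=X\oplus X^{-1}\oplus\{e\}$, and let $i_n\colon\tilde X^n\to G$ be the multiplication. A set $U$ lies in $\ct_0$ iff every $i_n^{-1}(U)$ is open.

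(2) A \emph{free neighbourhood} is a $\ct$-neighbourhood of $e$.

(3) A function $f\colon X\to\R$ is identified with its extension to a homomorphism $G\to\R$. For an isolated point $z$ we denote by $f_z$ the characteristic function of $\{z\}$.

(4) Ordinals, including natural numbers, are the sets of their predecessors.
\end{nota}

\begin{lemma}\label{L:basic}
{\rm(1)} Each $\ct_\alpha$ is invariant under translations and inversion, and $\ct\subseteq\ct_\beta\subseteq\ct_\alpha$ for $\alpha\le\beta$.

{\rm(2)} A set $U$ lies in $\ct_{\alpha+1}$ iff for every $g\in U$ there is $V\in\ct_\alpha$ with $e\in V$ and $gVV\subseteq U$.

{\rm(3)} For $g\in U\in\ct_\omega$ and $m\ge1$ there is a symmetric set $W\in\ct_0$ with $e\in W$ and $gW^m\subseteq U$.

{\rm(4)} $\lambda(X)\le\alpha$ iff every $\ct_\alpha$-open set containing $e$ is a free neighbourhood.
\end{lemma}

\begin{proof}
(1) Translations and inversion lift to continuous self-maps of $\bigoplus_n\tilde X^n$, which gives invariance of $\ct_0$. If $\ct_\alpha$ is invariant, they lift along $(g,h)\mapsto g^{-1}h$ to homeomorphisms of $(G,\ct_\alpha)^2$. Thus $\ct_{\alpha+1}$ is invariant. Fixing $g=e$ gives $\ct_{\alpha+1}\subseteq\ct_\alpha$. The inclusion $\ct\subseteq\ct_\alpha$ follows by induction, since $\ct$ is a group topology. Limit steps are clear.

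(2) Let $a^{-1}b=g$. Then $(aV)^{-1}(bV)=g\,(g^{-1}V^{-1}g)\,V$. Now use invariance.

(3) Take $n$ with $2^n\ge m$, apply (2) $n$ times to $U\in\ct_n$, and intersect the resulting set with its inverse.

(4) This follows from (1).
\end{proof}

\begin{remark}\label{R:nbh}
(1) For every free neighbourhood $O$ there are free neighbourhoods $O_i$ ($i\in\N$) with $O_0O_1\cdots O_m\subseteq O$ for all $m$.

(2) Let $Y\subseteq X$ be a closed set of isolated points. Then
$$
O_Y=\{v\in G;\ f_z(v)=0\text{ for all }z\in Y\}
$$
is a $\ct$-open subgroup. Indeed, it is the kernel of the homomorphism into the discrete group $\bigoplus_Y\Z$ extending a locally constant map.
\end{remark}

\begin{lemma}\label{L:sel}
For every infinite cardinal $\mu$ there is a symmetric function $\Delta\colon\mu^+\times\mu^+\to\mu$ with the following property. Given $\xi<\mu$ and sets $Y_0,\dots,Y_{m-1}\subseteq\mu^+$ of cardinality $\mu^+$, there are distinct $h_i\in Y_i$ with $\Delta(h_i,h_j)>\xi$ for $i\ne j$.
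\end{lemma}

\begin{proof}
Choose $\Delta$ so that $\Delta(-,h)$ is injective on the predecessors of $h$. Take subsets $J_i\subseteq Y_i$ of cardinality $\mu$, with $J_i$ entirely below $J_{i+1}$. Pick $h_i\in J_i$ for $i=m-1,\dots,0$ in this order. Each point already picked excludes fewer than $\mu$ candidates.
\end{proof}

\section{Fans}

This section contains the general lower bound. A test below observes finitely many moves. Condition (F3) says that, once $w$ has been reached, every test either ignores all sufficiently small further moves or sees only deep moves in $w$. Condition (F4) says that a free neighbourhood contains arbitrarily many moves observed by a single test.

\begin{defi}
Let $I$ be an infinite set and $N\subseteq G$ a $\ct$-open subgroup.

(1) A \emph{test} is a finite sequence $t=(f_i,d_i)_{i<m}$ of homomorphisms $f_i\colon N\to\R$ and sets $d_i\subseteq I$, called \emph{depths}.

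(2) A sequence $(d_i)_{i\in\N}$ of subsets of $I$ is \emph{thin} if for each $i$ the set $d_i\cap d_j$ is finite for all but finitely many $j$.

(3) A \emph{fan} over $I$ is a set of tests with the following properties, where $w\in N$, $\iota\in I$ and $\var>0$ are arbitrary.
\begin{enumerate}
\item[(F1)] In every test, at most $|w|$ of the numbers $f_i(w)$ are non-zero.
\item[(F2)] There is a free neighbourhood $O\subseteq N$ such that, in every test, $|f_i(v)|<\var$ whenever $v\in O$ and $\iota\notin d_i$.
\item[(F3)] There is a free neighbourhood $O\subseteq N$ such that every test satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $|f_i(v)|<\var$ for all $v\in O$ and all $i$;
\item[(b)] $|f_i(w)|<\var$ whenever $\iota\notin d_i$.
\end{enumerate}
\item[(F4)] For every free neighbourhood $O$ there is a thin sequence $(d_i)$ such that for each $m\ge1$ we have a test $(f_i,d_i)_{i<m}$ and an element $v\in O\cap N$ with $f_i(v)=1$ for all $i<m$.
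\end{enumerate}
\end{defi}

\begin{constr}\label{C:small}
Fix an ordinal $\alpha<|I|^+$ and an injection $c\colon\alpha\times\N\to I$. We define \emph{$\beta$-small} finite families $(d_i)_{i\in J}$ of subsets of $I$ by recursion on $\beta\le\alpha$. A family is $\beta$-small if $|J|\le1$, or if there exist $\gamma<\beta$ and $n\in\N$ such that
\begin{enumerate}
\item[(i)] $c(\gamma,n)\in d_i$ for all $i\in J$, and
\item[(ii)] $J$ is a union of $n$ sets, each indexing a $\gamma$-small subfamily.
\end{enumerate}
By induction, subfamilies of $\beta$-small families are $\beta$-small.
\end{constr}

\begin{lemma}\label{L:thin}
Every thin sequence has an initial segment that is not $\beta$-small.
\end{lemma}

\begin{proof}
Let $\beta$ be least such that a counter-example $(d_i)$ exists. Choose $j>0$ with $d_0\cap d_j$ finite. For each $m>j$, smallness of $(d_i)_{i<m}$ is witnessed by a pair $(\gamma,n)$ with $c(\gamma,n)\in d_0\cap d_j$. So one such pair serves for infinitely many $m$. By K\"onig's lemma there is a colouring of $\N$ by $n$ colours in which every finite monochromatic set indexes a $\gamma$-small family. An infinite colour class yields a thin sequence contradicting the minimality of $\beta$.
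\end{proof}

\begin{theorem}\label{T:fan}
If $X$ has a fan over $I$, then $\lambda(X)\ge|I|^+$.
\end{theorem}

\begin{proof}
Fix $\alpha$ and $c$ as in Construction \ref{C:small}. We prove $\lambda(X)\ge\alpha$. For a test $t$ of the fan and $w\in N$ put
$$
A_t(w,\var)=\{i;\ |f_i(w)|\ge\var\}.
$$
A set of indices of $t$ is called $\beta$-small if the corresponding family of depths is. Let $U_\beta(\var)$ consist of all $w\in N$ for which there is $\var'\in(0,\var)$ such that $A_t(w,\var')$ is $\beta$-small for every $t$. This set contains $e$.

(1) Let $w\in U_\beta(\var)$, $\gamma<\beta$ and $n\in\N$. We find $\eta>0$ and a free neighbourhood $O\subseteq N$ with the following property:
\begin{itemize}
\item[$(*)$] if $v\in O$ and each $A_t(v,\eta)$ is a union of $n$ sets that are $\gamma$-small, then $wv\in U_\beta(\var)$.
\end{itemize}
Let $\var'$ witness $w\in U_\beta(\var)$. Choose $\eta\in(0,\var']$ with $\var'+\eta<\var$, and put $\iota=c(\gamma,n+|w|)$. Let $O$ satisfy (F2) and (F3) for $w$, $\iota$ and $\eta$. For $v$ as in $(*)$ and every test $t$ we have
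$$
A_t(wv,\var'+\eta)\subseteq A_t(w,\var')\cup A_t(v,\eta).
$$
In case (a) the last set is empty, so the union is $\beta$-small. In case (b) every index $i$ of the union has $\iota\in d_i$: use (b) for the first set and (F2) for the second. By (F1), the first set is a union of at most $|w|$ singletons. Thus the union consists of $n+|w|$ sets that are $\gamma$-small, and again it is $\beta$-small. This proves $(*)$.

(2) We prove by induction on $\gamma$ that
$$
U_\beta(\var)\in\ct_\gamma\quad\text{whenever }\gamma<\beta\le\alpha\text{ and }\var>0.
$$
Limit steps are trivial.

(2a) Let $\gamma=0$ and $w=i_r(a)\in U_\beta(\var)$. Apply (1) with $n=2r$. For all $a'$ near $a$, the element $v=w^{-1}i_r(a')$ lies in $O$, since $i_r$ is $\ct$-continuous. As $|v|\le2r$, each $A_t(v,\eta)$ has at most $2r$ elements. Hence $i_r(a')\in U_\beta(\var)$ by $(*)$.

(2b) Let $\gamma=\delta+1$ and $w\in U_\beta(\var)$. Apply (1) with $n=2$, and choose a $\ct$-open set $O'\ni e$ with $O'O'\subseteq O$. By induction hypothesis,
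$$
V=O'\cap U_\gamma(\eta/2)
$$
lies in $\ct_\delta$. For $v,v'\in V$ we have
$$
A_t(vv',\eta)\subseteq A_t(v,\eta/2)\cup A_t(v',\eta/2),
$$
and both sets on the right are $\gamma$-small. Thus $wVV\subseteq U_\beta(\var)$, and Lemma \ref{L:basic}(2) applies.

(3) The set $U_\alpha(1)$ is not a free neighbourhood. Otherwise (F4) would yield a thin sequence with all initial segments $\alpha$-small, contrary to Lemma \ref{L:thin}. Together with (2), this shows $\ct_\gamma\ne\ct$ for all $\gamma<\alpha$.
\end{proof}

\section{Uncountable Chains}

We present two sources of fans over $\N$. In both, the depths are natural numbers $k=\{0,\dots,k-1\}$. Thus $\iota\notin k$ means $k\le\iota$, and every sequence of depths is thin.

\begin{prop}\label{P:metric}
Let $\rho$ be a separable continuous pseudometric on $X$, and let $p$ be a point with no $\rho$-totally bounded neighbourhood. Then $\lambda(X)\ge\omega_1$.
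\end{prop}

\begin{proof}
Choose a $\rho$-dense sequence $a_0,a_1,\dots$ with $a_0=p$, and put $N=G$. Our tests are all sequences $(f_i,k_i)_{i<m}$ of functions $f_i\colon X\to[0,1]$ and integers $k_i\ge1$ such that
\begin{enumerate}
\item[(i)] $f_i$ is $k_i$-Lipschitz with respect to $\rho$,
\item[(ii)] at each point at most one $f_i$ is non-zero, and
\item[(iii)] every $f_i$ vanishes at $a_0,\dots,a_L$, where $L=\max_jk_j$.
\end{enumerate}
Condition (F1) follows from (ii).

(F2) Let $\|v\|_k$ be the supremum of $|f(v)|$ over all $k$-Lipschitz functions $f\colon X\to[0,1]$. This is a conjugation-invariant pseudonorm on $G$ with $\|x^{-1}y\|_k\le k\rho(x,y)$. It defines a group topology for which $X\to G$ is continuous. So its balls around $e$ are free neighbourhoods. Take $O=\{v;\ \|v\|_\iota<\var\}$.

(F3) Choose $L_0$ such that each letter of $w$ has distance less than $\var/(\iota|w|+1)$ from $\{a_0,\dots,a_{L_0}\}$. Tests with $L\ge L_0$ satisfy (b), by (i) and (iii). The remaining tests satisfy (a) for $O=\{v;\ \|v\|_{L_0}<\var\}$.

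(F4) Take $O_i$ as in Remark \ref{R:nbh}. The neighbourhood $\{x;\ p^{-1}x\in O_i\}$ of $p$ is not totally bounded. So there are integers $1\le k_0<k_1<\cdots$ and infinite subsets $Y_i$ of these neighbourhoods such that distinct points of $Y_i$ have distance at least $4/k_i$.

Given $m$, put $L=k_{m-1}$. Pick $x_i\in Y_i$ for $i=m-1,\dots,0$ in this order, at distance at least $2/k_i$ from $a_0,\dots,a_L$ and from the points already picked. This is possible because each of those points excludes at most one element of $Y_i$. The functions
$$
f_i=\max\{0,\,1-k_i\rho(-,x_i)\}
$$
form a test. The element $v=\prod_{i<m}p^{-1}x_i$ lies in $O$ and has $f_i(v)=1$ for all $i$.

Theorem \ref{T:fan} now yields the result.
\end{proof}

A \emph{P-point} is a point interior to every $G_\delta$-set containing it. If $p$ is not a P-point, complete regularity gives a continuous function $\varphi\colon X\to[0,1]$ that vanishes at $p$, but on no neighbourhood of $p$.

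\begin{prop}\label{P:discrete}
Suppose $X$ is not a P-space and has an uncountable discrete family of nonempty open sets. Then $\lambda(X)\ge\omega_1$.
\end{prop}

\begin{proof}
Let $H\supseteq\omega_1$ be the discrete free abelian group on the set $\omega_1$. Let $M=\bigoplus_{h\in H}\R^{\N}$ have the box topology, where each summand has the product topology.

(1) We construct a $\ct$-open subgroup $N$ and a continuous homomorphism $\theta\colon N\to M$ such that
\begin{enumerate}
\item[(i)] $\theta(w)$ has at most $|w|$ non-zero components, and
\item[(ii)] for each $h\in\omega_1$, every free neighbourhood contains some $v\in N$ such that the only non-zero component of $\theta(v)$ is $\theta(v)_h$, and this sequence is eventually equal to $1$.
\end{enumerate}
For a continuous function $\varphi\colon X\to[0,1]$ define $\hat\varphi\colon X\to\R^{\N}$ by $\hat\varphi(x)_k=\min\{1,k\varphi(x)\}$. Let $(B_h)_{h\in\omega_1}$ be a discrete family of nonempty open sets. Passing to a subfamily, we have one of the following two cases.

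(1a) Every $B_h$ contains a point $p_h$ that is not a P-point. Choose a continuous function $\varphi_h\colon X\to[0,1]$ vanishing outside $B_h$ and at $p_h$, but on no neighbourhood of $p_h$. Put $N=G$. For $x\in X$ let $\theta(x)$ have the components $\hat\varphi_h(x)$ for $h\in\omega_1$, and $0$ elsewhere. This map is continuous because the family is discrete, and (i) is clear. For (ii) take $v=p_h^{-1}y$ with $y$ near $p_h$ and $\varphi_h(y)>0$.

(1b) All points of all $B_h$ are P-points. A continuous function whose closed support lies in $B_h$ is then locally constant. Hence $B_h$ contains a nonempty clopen set $C_h$. Define a locally constant map $\chi\colon X\to H$ to be $h$ on $C_h$, and $0$ elsewhere. Choose a point $p$ that is not a P-point and a function $\varphi$ as before the proposition. Note that $\chi(p)=0$.

The group $H$ acts on $M$ by shifting the components, and $M\rtimes H$ is a topological group. Extend the continuous map
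$$
x\mapsto\big(\hat\varphi(x)\text{ in component }0,\ \chi(x)\big)
$$
to a homomorphism $\theta\colon G\to M\rtimes H$, and put $N=\theta^{-1}(M)$. Each letter contributes to at most one component, so (i) holds. For (ii) take $v=x\,p^{-1}y\,x^{-1}$, where $x\in C_h$ and $y$ is near $p$ with $\chi(y)=0$ and $\varphi(y)>0$. Indeed, $\theta(p)$ is the unit, and conjugation by $\theta(x)$ shifts $\theta(y)$ to the component $h$.

(2) Take $\Delta$ from Lemma \ref{L:sel} for $\mu=\omega$. Our tests are the sequences $(f_i,k_i)_{i<m}$ with
$$
f_i(w)=\theta(w)_{h_i}(k_i),
$$
where $h_i\in\omega_1$ are distinct and $\Delta(h_i,h_j)>\max_lk_l$ for $i\ne j$. Condition (F1) follows from (i). For every function $K\colon\omega_1\to\N$ we have the free neighbourhood
$$
O(K)=\{v\in N;\ |\theta(v)_h(k)|<\var\text{ for all }h\in\omega_1\text{ and }k\le K(h)\}.
$$

(F2) Take for $K$ the constant function $\iota$.

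(F3) Let $S$ be the finite set of all $h\in\omega_1$ with $\theta(w)_h\ne0$. Let $K(h)$ be the maximum of $\iota$ and all $\Delta(s,h)$ for $s\in S$. If a test fails (b), then $h_i\in S$ and $k_i\le\iota$ for some $i$. Thus $k_i\le K(h_i)$, and $k_j<\Delta(h_i,h_j)\le K(h_j)$ for $j\ne i$. So (a) holds for $O(K)$.

(F4) Take $O_i$ as in Remark \ref{R:nbh}, and choose $v_{i,h}\in O_i$ by (ii). For each $i$ there is $k_i$ such that
$$
Y_i=\{h\in\omega_1;\ \theta(v_{i,h})_h(k_i)=1\}
$$
is uncountable. Given $m$, Lemma \ref{L:sel} yields $h_i\in Y_i$ defining a test with the depths $k_0,\dots,k_{m-1}$. The required element is $\prod_{i<m}v_{i,h_i}$.
\end{proof}

\section{The Gap}

We now show that the paracompact spaces not covered by Section 4 have short chains.

\begin{prop}\label{P:P}
Every P-space has $\lambda(X)\le\omega$.
\end{prop}

\begin{proof}
Each $\tilde X^n$ is a P-space, so $\ct_0$ is closed under countable intersections. Let $e\in U\in\ct_\omega$. Choose symmetric sets $W_m\in\ct_0$ with $e\in W_m$ and $(W_m)^m\subseteq U$. Their intersection generates a $\ct_0$-open subgroup contained in $U$.

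The $\ct_0$-open subgroups are closed under finite intersections and conjugation. They thus form a base at $e$ of a group topology coarser than $\ct_0$. For this topology $X\to G$ is continuous, so these subgroups are $\ct$-open.
\end{proof}

\begin{nota}\label{N:P}
Let $\rho$ be a continuous pseudometric on $X$, and let $X_1\subseteq X_2\subseteq\cdots$ be subsets whose interiors cover $X$.

(1) $G_n$ is the set of products of at most $n$ elements of $X_n\cup X_n^{-1}$, with $G_0=\{e\}$.

(2) A \emph{$\delta$-pair} is an element $x^{-1}y$ or $xy^{-1}$ with $\rho(x,y)<\delta$.

(3) $P_n(\delta)$ is the set of products of at most $n$ elements $g^{-1}qg$, where $g\in G_n$ and $q$ is a $\delta$-pair formed from points of $X_n$.

The sets $P_n(\delta)$ are symmetric, contain $e$, and increase with $n$ and $\delta$. Writing $n^*=n(2n+2)$, we have for all $g\in G_r$
\begin{equation}\label{E:P}
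\begin{gathered}
P_n(\delta)P_m(\delta)\subseteq P_{n+m}(\delta),\qquad
g^{-1}P_n(\delta)g\subseteq P_{n+r}(\delta),\\
P_n(\delta)\subseteq G_{n^*}.
\end{gathered}
\end{equation}
By Proposition A2, for every sequence of positive numbers $\delta_j$ the set
\begin{equation}\label{E:O}
\bigcup_{j\ge1}P_1(\delta_1)P_2(\delta_2)\cdots P_j(\delta_j)
\end{equation}
is a free neighbourhood.
\end{nota}

\begin{lemma}\label{L:tame}
Let $X$ be tame and $e\in V\in\ct_\omega$. There exist $\rho$ and $(X_n)$ as above, and a subgroup $H\subseteq G$, with the following properties for all $n\ge1$.

{\rm(A)} For every $\delta>0$ there is a finite set $F\subseteq H\cap G_n$ with $G_n\subseteq FP_n(\delta)$.

{\rm(B)} For every $s\in V\cap H$ there is $\delta>0$ with $sP_n(\delta)\subseteq V$.
\end{lemma}

\begin{proof}
(1) For $s\in V$ and $m\ge1$ choose a symmetric set $W_{s,m}\in\ct_0$ containing $e$ with $s(W_{s,m})^m\subseteq V$. Given $h\in G$, the pairs $(x,y)$ for which both $h^{-1}x^{-1}yh$ and $h^{-1}xy^{-1}h$ lie in $W_{s,m}$ form a neighbourhood of the diagonal. Since $X$ is paracompact, it contains $\{\sigma_{s,m,h}<1\}$ for a continuous pseudometric $\sigma_{s,m,h}\le1$.

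All continuous pseudometrics on the Lindel\"of space $X$ are separable. Starting with $D_0=\emptyset$, choose countable sets $D_{j+1}\supseteq D_j$ that are dense for every finite sum of the pseudometrics $\sigma_{s,m,h}$ with $s$ and $h$ in the subgroup generated by $D_j$. Put $D=\bigcup D_j$, and let $H$ be the subgroup it generates. List all $\sigma_{s,m,h}$ with $s,h\in H$ as $\sigma_1,\sigma_2,\dots$, and put $\rho=\sum2^{-i}\sigma_i$. Then $D$ is $\rho$-dense, and we have:
\begin{itemize}
\item[$(*)$] for $s\in V\cap H$, $m\ge1$ and a finite set $F\subseteq H$ there is $\delta>0$ such that $h^{-1}qh\in W_{s,m}$ for all $h\in F$ and all $\delta$-pairs $q$.
\end{itemize}

(2) By tameness, $X$ is covered by open $\rho$-totally bounded sets $B_1,B_2,\dots$. For each $j\ge1$ add to $B_n$ a finite subset of $D$ which is a $1/j$-net for $B_n$ and lies within $1/j$ of $B_n$. The resulting set $B_n'$ is still totally bounded. Put $X_n=B_1'\cup\dots\cup B_n'$. Then for each $\delta>0$ the set $X_n$ has a finite $\delta$-net contained in $D\cap X_n$.

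(3) Let $W=W_{s,m}$ with $s\in V\cap H$, and fix $n$ and $\delta$. We find a finite set $F\subseteq H\cap G_n$ with
$$
G_n\subseteq F\cdot\big(W^n\cap P_n(\delta)\big).
$$
Taking $s=e$, this proves (A).

By induction on $r\le n$ we construct finite sets $F_r$ of products of $r$ elements of $(D\cap X_n)^{\pm1}$, with $F_0=\{e\}$. Every product of $r$ elements of $X_n^{\pm1}$ is to have the form $ha$, where $h\in F_r$ and $a$ is a product of $r$ elements of $W$, each of the form $g^{-1}qg$ in Notation \ref{N:P}(3).

Given $F_r$, take $\delta'\le\delta$ satisfying $(*)$ for $F_r$, and a finite $\delta'$-net $E\subseteq D\cap X_n$ for $X_n$. For $x\in X_n$ choose $d\in E$ with $\rho(d,x)<\delta'$. Then
$$
x^{\pm1}ha=(d^{\pm1}h)\cdot\big(h^{-1}d^{\mp1}x^{\pm1}h\big)\,a.
$$
So $F_{r+1}=(E\cup E^{-1})F_r$ works. Put $F=\bigcup_{r\le n}F_r$.

(4) To prove (B), put $m=n(2n+1)$ and $W=W_{s,m}$. By (3) there is a finite set $F\subseteq H$ with $G_n\subseteq FW^n$. Take $\delta$ satisfying $(*)$ for $F$. For $g=ha\in G_n$ and a $\delta$-pair $q$ we get
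$$
g^{-1}qg=a^{-1}(h^{-1}qh)a\in W^{2n+1}.
$$
Hence $sP_n(\delta)\subseteq sW^m\subseteq V$.
\end{proof}

\begin{prop}\label{P:tame}
Every tame space has $\lambda(X)\le\omega+1$.
\end{prop}

\begin{proof}
Let $e\in U\in\ct_{\omega+1}$. Choose $V\in\ct_\omega$ with $e\in V$ and $VV^{-1}\subseteq U$, and apply Lemma \ref{L:tame}. We find a set \eqref{E:O} contained in $VV^{-1}$. The factors of a product in \eqref{E:O} will be handed alternately to the two copies of $V$.

(1) Put $m_0=1$, and for $j\ge1$ define
$$
k_j=2m_{j-1}+j,\qquad m_j=m_{j-1}+k_j+k_j^*.
$$
Put $\delta_0=1$ and $S_{-1}=S_0=\{e\}$. For $j\ge1$ we choose
\begin{enumerate}
\item[(i)] by (B), a number $\delta_j\in(0,\delta_{j-1}]$ with $S_{j-2}P_{m_j}(\delta_j)\subseteq V$;
\item[(ii)] by (A), a finite set $F_j\subseteq H\cap G_{k_j^*}$ with $G_{k_j^*}\subseteq F_jP_{k_j^*}(\delta_{j+1})$;
\item[(iii)] the finite set $S_j=V\cap S_{j-2}F_j$, which lies in $H\cap G_{m_j}$.
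\end{enumerate}
The choices are made in the order $\delta_1,\delta_2,F_1,S_1,\delta_3,F_2,S_2,\delta_4,\dots$. This is possible because $\delta_{j+1}$ depends on $S_{j-1}$, but not on $S_j$.

(2) We prove that every element of $P_1(\delta_1)\cdots P_j(\delta_j)$ has the form
$$
u\,r\,v^{-1}\quad\text{with }r\in P_{m_j}(\delta_{j+1}),
$$
where $(u,v)\in S_j\times S_{j-1}$ for odd $j$, and $(u,v)\in S_{j-1}\times S_j$ for even $j$. For $j=0$ take $u=r=v=e$.

Let $urv^{-1}$ be such an expression for $j-1$, and let $b\in P_j(\delta_j)$. Since $v\in G_{m_{j-1}}$, \eqref{E:P} gives
$$
urv^{-1}b=u\,c\,v^{-1},\qquad c=r\,(v^{-1}bv)\in P_{k_j}(\delta_j)\subseteq G_{k_j^*}.
$$

(2a) Let $j$ be odd, so that $u\in S_{j-2}$. By (ii), $c=hr'$ with $h\in F_j$ and $r'\in P_{k_j^*}(\delta_{j+1})$. Then $h=c(r')^{-1}$ lies in $P_{m_j}(\delta_j)$. Thus $uh\in V$ by (i), and so $uh\in S_j$. The required expression is $(uh)\,r'\,v^{-1}$.

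(2b) Let $j$ be even, so that $v\in S_{j-2}$. Write $c^{-1}=hr'$ in the same way. Then $vh\in S_j$, and the required expression is $u\,(r')^{-1}(vh)^{-1}$.

(3) In the expression of Item (2), one of $u$ and $v$ lies in $S_{j-1}$. By (i) for $j+1$, we have $ur\in V$ or $vr^{-1}\in V$. In both cases $urv^{-1}\in VV^{-1}$. Thus $U$ contains \eqref{E:O}, and Lemma \ref{L:basic}(4) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
The first statement is Propositions \ref{P:P} and \ref{P:tame}. Let $X$ be paracompact, but neither a P-space nor tame. If $X$ is Lindel\"of, Proposition \ref{P:metric} applies. If not, take an open cover with no countable subcover. It has a $\sigma$-discrete open refinement, which must contain an uncountable discrete family of nonempty sets. So Proposition \ref{P:discrete} applies.
\end{proof}

\begin{coro}\label{C:first}
A first countable paracompact space has $\lambda(X)=0$ if it is discrete, or locally compact and Lindel\"of. Otherwise $\lambda(X)\ge\omega_1$.
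\end{coro}

\begin{proof}
The discrete case is trivial. A locally compact Lindel\"of space is a $k_\omega$-space. For $k_\omega$-spaces each $i_n$ is a quotient map onto its image, and $(G,\ct)$ is the inductive limit of these images (\cite{Gr}, \cite{MMO}; see \cite[Theorem 2.1]{Pe}). Hence $\ct_0=\ct$.

A first countable P-space is discrete. By Theorem \ref{T:1}, it remains to show that a first countable tame space is locally compact. Suppose $p$ has no compact neighbourhood, and let $(B_n)$ be a base of closed neighbourhoods of $p$. Each $B_n$ is paracompact and not compact, so it contains a countably infinite closed discrete set $Y_n$. By Tietze's theorem there is a continuous function $g_n\colon X\to\R$ mapping $Y_n$ injectively into $\N$. No $B_n$ is totally bounded for the continuous pseudometric $\sum_n2^{-n}\min\{1,|g_n(x)-g_n(y)|\}$, a contradiction.
\end{proof}

\section{Exact Values}

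We prove an upper bound that matches Theorem \ref{T:fan} in two situations.

\begin{defi}\label{D:wide}
A set $B\subseteq G$ is \emph{wide} if, for all $h\in G$ and $x\in X$, it contains $(h^{-1}x^{-1}yh)^{\pm1}$ for all $y$ in some neighbourhood of $x$.
\end{defi}

Every wide set contains $e$, and every $\ct_0$-open set containing $e$ is wide.

\begin{prop}\label{P:upper}
Let $\kappa$ be an infinite cardinal, and let $Q_n$ $(n\in\N)$ be directed sets of cardinality at most $\kappa$. Suppose that wide sets $B(q)$ are given for $q\in\prod_nQ_n$ such that

{\rm a.} $q\le q'$ implies $B(q')\subseteq B(q)$, and

{\rm b.} every $\ct_0$-open set containing $e$ contains some $B(q)$.

\noindent Then $\lambda(X)\le\kappa^+$.
\end{prop}

\begin{proof}
For a set $V\ni e$, let $R(V)$ be the tree of all finite sequences $(q_i)_{i<m}$ such that the product of the sets $B(q_i)$, in any order, lies in $V$. This tree is closed under passing to subsequences. Let $e\in U\in\ct_{\kappa^+}$. By Proposition A1, it suffices to find an infinite branch of $R(U)$. Suppose that $R(U)$ is well-founded.

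(1) If $e\in V\in\ct_{2\cdot\alpha}$ and $R(V)$ is well-founded, then its rank is at least $\alpha$. We use induction, in which limit steps are clear. For $V\in\ct_{2\cdot\alpha+2}$ choose $V'\in\ct_{2\cdot\alpha}$ with $e\in V'$ and $(V')^4\subseteq V$, and then $q$ with $B(q)\subseteq V'$. Prefixing $q$ to a member of $R(V')$ yields a member of $R(V)$, since each of the products in question lies in $V'B(q)V'$. So $R(V')$ is well-founded, and the rank of $R(V)$ is at least $\alpha+1$.

In particular, $R(U)$ has rank at least $\kappa^+$.

(2) Assign to $(q_i)_{i<m}\in R(U)$ the square matrix $\big(q_i(n)\big)_{i,n<m}$. These matrices, ordered by extension, form a tree $R^*$ of cardinality at most $\kappa$, and the assignment is strictly monotone. If $R^*$ were well-founded, its rank would be less than $\kappa^+$, contradicting (1). So $R^*$ has an infinite branch.

We thus have members $(q_i^m)_{i<m}$ of $R(U)$, for all $m$, such that $q_i^m(n)$ does not depend on $m$ once $m>i,n$. Each set $\{q_i^m(n);\ m>i\}$ is therefore finite, and it has an upper bound $q_i(n)$. By Condition a, the sequence $(q_i)_{i\in\N}$ is an infinite branch of $R(U)$, a contradiction.
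\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
By Corollary \ref{C:first}, we only need $\lambda(X)\le\omega_1$ for a metric space $(X,\rho)$ that is an increasing union of compact sets $K_n$. Put $\tilde K_n=K_n\oplus K_n^{-1}\oplus\{e\}$ and $Q_n=\N$. Let $B(q)$ consist of all elements $(h^{-1}x^{-1}yh)^{\pm1}$ such that, for some $n$,
$$
h\in i_n(\tilde K_n^n),\qquad x\in K_n\qquad\text{and}\qquad\rho(x,y)<2^{-q(n)}.
$$
These sets are wide and satisfy Condition a.

For Condition b, let $V\in\ct_0$ be symmetric and contain $e$. The set of all $(a,x,y)\in\tilde X^n\times X\times X$ with $i_n(a)^{-1}x^{-1}y\,i_n(a)\in V$ is open. It contains the compact set of all $(a,x,x)$ with $a\in\tilde K_n^n$ and $x\in K_n$, hence a uniform neighbourhood of that set. This yields $q(n)$. Now apply Proposition \ref{P:upper} with $\kappa=\omega$.
\end{proof}

\begin{coro}
$\lambda(\Q)=\omega_1$.
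\end{coro}

\begin{theorem}\label{T:large}
For every strong limit cardinal $\kappa$ of countable cofinality there is a paracompact space with $\lambda(X)=\kappa^+$.
\end{theorem}

\begin{proof}
For $\kappa=\omega$ take $\Q$. Otherwise let $\kappa_0<\kappa_1<\cdots$ be infinite cardinals with supremum $\kappa$. The space $X$ is the topological sum of the following spaces $Z_n\cup\{p_n\}$ for $n\in\N$. The set $Z_n$ consists of isolated points $z=(n,l,k,s)$, where $l\in\N$ is the \emph{label}, $k\in\N$ is the \emph{height}, and $s$ is a finite subset of $\kappa_n$. A base at $p_n$ is given by the sets
$$
\{p_n\}\cup\{(n,l,k,s);\ k\ge k'\text{ and }s\supseteq s'\}.
$$
Each summand is Hausdorff with a single non-isolated point, so $X$ is paracompact.

(1) We prove $\lambda(X)\le\kappa^+$. Let $X_n$ be the sum of the summands with index at most $n$. Let $Q_n$ consist of all functions assigning to each pair $(h,x)\in F(X_n)\times X_n$ a neighbourhood of $x$ in $X_n$, ordered by pointwise reverse inclusion. Its cardinality is at most $2^{\kappa_n}<\kappa$. Let $B(q)$ consist of all $(h^{-1}x^{-1}yh)^{\pm1}$ with $y\in q(n)(h,x)$ for some $n$. These sets are wide, and every wide set contains one of them. So Proposition \ref{P:upper} applies.

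(2) We construct a fan over $I=\kappa$, with $N=G$. The depth of $z=(n,l,k,s)$ is
$$
d(z)=s\cup(\kappa_k\setminus\kappa_n).
$$
The tests are the sequences $\big(f_{z_i},d(z_i)\big)_{i<m}$ for distinct isolated points $z_i$ such that each of their labels exceeds each of their heights. Condition (F1) is clear.

(F2) The set $Y=\{z;\ \iota\notin d(z)\}$ misses a neighbourhood of every $p_n$. Indeed, take $s'=\{\iota\}$ if $\iota<\kappa_n$, and otherwise take $k'$ with $\iota<\kappa_{k'}$. Use the subgroup $O_Y$ of Remark \ref{R:nbh}.

(F3) Let $K$ bound the labels of the letters of $w$, and let $Y$ be the closed set of all points of height at most $K$. If no point of a test is a letter of $w$, then (b) holds. Otherwise all points of the test lie in $Y$, and (a) holds for $O_Y$.

(F4) Take $O_i$ as in Remark \ref{R:nbh}. Choose $k_i$ and $s_i$ such that $p_i^{-1}(i,l,k_i,s_i)\in O_i$ for all $l$. The depth $d_i$ of these points does not depend on $l$. For $j\ge\max\{i,k_i\}$ we have $d_i\cap d_j\subseteq\kappa_j\cap d_j=s_j$, so the sequence $(d_i)$ is thin. Given $m$, choose $l$ above $k_0,\dots,k_{m-1}$. The points $z_i=(i,l,k_i,s_i)$ form a test, and $\prod_{i<m}p_i^{-1}z_i$ is the required element.

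By Theorem \ref{T:fan}, $\lambda(X)\ge\kappa^+$.
\end{proof}

\section{A Chain of Length $\omega$}

The last example completes the proof of Theorem \ref{T:3}. It shows the mechanism in its plainest form: each step of the chain permits twice as many simultaneous moves.

\begin{nota}
Let $X$ be the topological sum of the spaces
$$
L_h=(\omega_1\times\{h\})\cup\{p_h\}\qquad(h<\omega_2),
$$
where the points $(\xi,h)$ are isolated and the neighbourhoods of $p_h$ are co-countable in $L_h$. This is a paracompact P-space.

Take $\Delta$ from Lemma \ref{L:sel} for $\mu=\omega_1$. Call $(\xi,h)$ and $(\xi',h')$ \emph{adjacent} if $h\ne h'$ and $\xi,\xi'<\Delta(h,h')$. A \emph{clique} is a set of pairwise adjacent points. For $w\in G$ put $\supp w=\{z;\ f_z(w)\ne0\}$, where $z$ ranges over the isolated points.
\end{nota}

\begin{prop}
The space $X$ has $\lambda(X)=\omega$.
\end{prop}

\begin{proof}
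Let $U_n$ be the set of all $w$ such that every clique in $\supp w$ has at most $2^n$ elements. By Proposition \ref{P:P}, it suffices to show that $U_n$ is $\ct_n$-open and is not a free neighbourhood.

(1) We have $U_0\in\ct_0$. Let $w=i_r(a)\in U_0$, and let $S$ be the finite set of all $h$ such that $a$ has an entry in $L_h^{\pm1}$. Choose $\xi_0<\omega_1$ above all $\Delta(h,h')$ for $h,h'\in S$. A neighbourhood of $a$ is obtained by allowing each entry $p_h^{\pm1}$ to be replaced by $(\xi,h)^{\pm1}$ with $\xi\ge\xi_0$. These new points are adjacent neither to each other nor to points of $\supp w$. So $i_r$ maps this neighbourhood into $U_0$.

(2) If $U_n\in\ct_n$, then $U_{n+1}\in\ct_{n+1}$. Let $w\in U_{n+1}$, and let $Y$ be the set of points adjacent to some point of $\supp w$. It meets each $L_h$ in a countable set, so it is closed. Hence $V=U_n\cap O_Y$ lies in $\ct_n$.

Let $v,v'\in V$, and consider a clique in $\supp(wvv')$. If it meets $\supp w$, then it is contained in $\supp w$, because $\supp v$ and $\supp v'$ miss $Y$. Otherwise it is contained in $\supp v\cup\supp v'$. In both cases it has at most $2^{n+1}$ elements. Thus $wVV\subseteq U_{n+1}$.

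(3) Let $O$ be a free neighbourhood, put $m=2^n+1$, and choose a free neighbourhood $O'$ with $(O')^m\subseteq O$. There is $\xi<\omega_1$ such that $p_h^{-1}(\xi,h)\in O'$ for $\omega_2$ many $h$. By Lemma \ref{L:sel}, among the corresponding points we find a clique $\{(\xi,h_i)\}_{i<m}$. Then $\prod_{i<m}p_{h_i}^{-1}(\xi,h_i)$ lies in $O\setminus U_n$.
\end{proof}

\begin{open}\label{O}
Which positive integers occur as $\lambda(X)$ for paracompact $X$, and does $\omega+1$ occur? Does the gap persist for all Tychonoff spaces? Which uncountable values occur besides those of Theorem \ref{T:large}?
\end{open}

Paracompactness was used for the upper bound only in Item (1) of Lemma \ref{L:tame}, apart from the Lindel\"of property. Sections 3 and 4 and Proposition \ref{P:P} hold for all Tychonoff spaces.

\appendix
\section*{Appendix: Two Kinds of Free Neighbourhoods}

Both propositions rest on the following standard criterion. Let $\mathcal B$ be a filter base of subsets of $G$ containing $e$. Suppose that for all $O\in\mathcal B$ and $g\in G$ there is $O'\in\mathcal B$ with $O'(O')^{-1}\subseteq O$ and $g^{-1}O'g\subseteq O$. Then $\mathcal B$ is a neighbourhood base at $e$ of a group topology. If, moreover, each $O\in\mathcal B$ contains $x^{-1}y$ for all $y$ near any given $x\in X$, then $X\to G$ is continuous for that topology. So all members of $\mathcal B$ are free neighbourhoods.

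\vskip 3mm
\noindent\textbf{A1\ Proposition} (after \cite{RD}). \emph{For wide sets $B_0,B_1,\dots$, the union $[B_n]$ of all products $B_{\pi(0)}\cdots B_{\pi(m-1)}$, where $m\ge1$ and $\pi$ is a permutation of $m$, is a free neighbourhood.}

\begin{proof}
Wide sets form a filter that is closed under inversion and conjugation. The sets $C_n=B_{2n}\cap B_{2n+1}^{-1}$ are wide, and $[C_n][C_n]^{-1}\subseteq[B_n]$. Further, $g^{-1}[gB_ng^{-1}]g=[B_n]$. Finally, $x^{-1}y\in B_0$ for all $y$ near $x$. So the criterion applies to the family of all sets $[B_n]$.
\end{proof}

\vskip 2mm
\noindent\textbf{A2\ Proposition} (after \cite{TSH}). \emph{The sets \eqref{E:O} are free neighbourhoods.}

\begin{proof}
Denote the set \eqref{E:O} by $O(\delta)$, where $\delta=(\delta_j)$. These sets form a filter base.

(1) Put $r_j=\sum_{1\le i<j}i^*$ and $\delta_j'=\delta_{2j+r_j}$. For $a_j,b_j\in P_j(\delta_j')$ we have
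$$
(a_1\cdots a_l)(b_1\cdots b_l)^{-1}=\prod_{j=1}^lc_j\,a_jb_j^{-1}\,c_j^{-1},
$$
where $c_j=b_1\cdots b_{j-1}\in G_{r_j}$. By \eqref{E:P}, the $j$-th factor lies in $P_{2j+r_j}(\delta_{2j+r_j})$. The numbers $2j+r_j$ increase strictly, and every $P_n(\delta_n)$ contains $e$. Hence $O(\delta')O(\delta')^{-1}\subseteq O(\delta)$.

(2) Every $g\in G$ lies in some $G_r$. For $\delta_j'=\delta_{j+r}$, \eqref{E:P} gives $g^{-1}O(\delta')g\subseteq O(\delta)$.

(3) Every $x\in X$ is interior to some $X_n$. For all $y\in X_n$ with $\rho(x,y)<\delta_n$ we have $x^{-1}y\in P_n(\delta_n)\subseteq O(\delta)$.
\end{proof}

\end{document}
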